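\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rev}{\mathrm{rev}}

\title{A Simpler Approximation Algorithm for the\\ $k$-Delivery Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-delivery TSP, a vehicle of capacity $k$ must move identical items from
supply points to demand points of a metric space along a shortest possible tour.
He and Zhang recently gave a polynomial-time algorithm whose nonpreemptive tour
costs at most four times the preemptive optimum. We give a short proof of this
guarantee. We follow an approximate TSP tour with the load reduced modulo $k$,
match the overflows to the underflows, and reverse one part of the tour for each
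matched pair. A single fractional flow bounds the cost of the matching. Choosing
the best initial load improves the factor from $4$ to $13/4$. The same flow shows
that the nonpreemptive optimum is at most twice the preemptive optimum, improving
the previous factor of three.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Routing a vehicle that both collects and delivers goods requires a route that is
short and along which the load stays between zero and the capacity. A
\emph{preemptive} route may leave an item at an intermediate location and collect
it later. A \emph{nonpreemptive} route keeps each item on board until its
delivery. This paper concerns the case of identical items, known as the
$k$-delivery traveling salesman problem ($k$-delivery TSP). We build a
nonpreemptive tour and compare it with the best preemptive one.

\paragraph{Problem statement.}
The input is a positive integer $k$ and a set $V=V^+\cup V^-$ of $N$ service
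points, where $|V^+|=|V^-|=N/2$. The distances $c(x,y)$ are nonnegative and
symmetric and obey the triangle inequality. A \emph{positive} point $v\in V^+$
holds one item, and we write $b(v)=1$. A \emph{negative} point $v\in V^-$ needs
one item, and we write $b(v)=-1$. Items are interchangeable. A vehicle that holds
at most $k$ items starts empty at a point of its choice, meets every demand, and
returns empty. The cost to be minimized is the distance traveled. As there are
only $N/2$ items, we take $k\le N/2$. A preemptive tour may also use locations
$x\notin V$, for which we put $b(x)=0$.

\paragraph{Related work.}
Chalasani and Motwani~\cite{CM99} obtained the factor $9.5$ by matching pieces of
a tour of $V^+$ with pieces of a tour of $V^-$, and Anily and Bramel~\cite{AB99}
lowered it to $7-3/k$. Charikar, Khuller, and Raghavachari~\cite{CKR01} gave a
$5$-approximation algorithm. They cut one tour of $V$ according to the residues of
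the cumulative supply, match surplus pieces to deficit pieces, and average over
the possible cuts. We take all three ideas from them, although we need the last
only to go below the factor~$4$. Averaging of this kind goes back to Haimovich and
Rinnooy Kan~\cite{HR85}.

The closest work is that of He and Zhang~\cite{HZ26}, who proved the factor~$4$
and lowered the bound on the ratio of the nonpreemptive to the preemptive optimum
from $4$~\cite{CKR01} to~$3$. They cut the tour into segments of net supply $0$ or
$\pm\lfloor k/2\rfloor$, arrange the segments into cycles in two complementary
ways, and traverse the cycles recursively along a spanning tree. Following
\cite{CKR01}, they bound the matching through auxiliary matchings inside the
segments and a charging argument over all partitions.

Two ingredients of their proof also appear in ours. First, a route stays feasible
if it is reversed and each load $q$ is replaced by $k-q$. This symmetry is also
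known from the one-commodity pickup-and-delivery TSP~\cite{HS04}. We apply it
within the classical 2-opt move~\cite{Croes58}. Second, their lower bound for
preemptive tours counts the unused capacity as well as the load. Our subtraction
of $k/2$ from each load is a form of that argument.

\paragraph{Our results.}
We reprove the $4$-approximation theorem of~\cite{HZ26} using two observations.
One reversal removes an overflow and an underflow together, at a cost of at most
twice their distance (Lemma~\ref{lem:cancel}). Also, the loads of any preemptive
tour, minus the loads of the reference tour reduced modulo $k$, form a flow from
the overflows to the underflows (Lemma~\ref{lem:matching}). The first observation
replaces the cycles and their assembly, and the second replaces the auxiliary
matchings and the charging argument. All capacities are treated alike, and the
only outside tools are Christofides' algorithm and standard facts on minimum-cost
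flows and matchings. A few more lines give the factor $13/4$
(Theorem~\ref{thm:main}) and bound the ratio of the two optima by~$2$
(Theorem~\ref{thm:gap}).

\section{Algorithmic Framework}\label{sec:framework}

\subsection{Overview of the Algorithm}

We temporarily allow two kinds of \emph{auxiliary stops}. A \emph{dump} $u$
removes $k$ items from the vehicle, and a \emph{refill} $w$ adds $k$ items, so we
write $b(u)=-k$ and $b(w)=k$. A \emph{schedule} is a cyclic sequence of stops,
consisting of each service point exactly once and any number of auxiliary stops,
together with a load in $\{0,\ldots,k\}$ between each two consecutive stops, such
that the load changes by $b(x)$ at every stop~$x$. Its cost is the length of the
closed walk through the locations of its stops.

The algorithm computes a \emph{reference tour} $v_1,\ldots,v_N,v_{N+1}=v_1$ of $V$
by Christofides' algorithm~\cite{Christofides76}. This takes $O(N^3)$ time, and
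the cost $T$ of the tour is at most $3/2$ times that of a shortest closed walk
through~$V$. Given an \emph{offset} $s\in\{0,\ldots,k-1\}$, it then proceeds as
follows. The choice $s=0$ suffices for the factor~$4$.

\paragraph{Step 1. Insert dumps and refills.}
Follow the reference tour with initial load $s$, inserting auxiliary stops that
reduce the load modulo~$k$.

\paragraph{Step 2. Match the dumps to the refills.}
Find a minimum-cost perfect matching between them.

\paragraph{Step 3. Remove the matched pairs.}
For each pair in turn, delete its two stops and reverse the part of the current
schedule that runs from the refill to the dump.

\subsection{The Initial Schedule and the Matching}\label{sec:initial}

For $0\le i\le N$, let
\[
r_i=\bigl(s+b(v_1)+\cdots+b(v_i)\bigr)\bmod k\ \in\{0,\ldots,k-1\}.
\]
Then $r_0=r_N=s$. In Step~1, the vehicle arrives at the location $v_i$ with load
$r_{i-1}$ and departs with load~$r_i$. Serving $v_i$ achieves this except in two
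cases.
\begin{itemize}
\item \emph{Overflow:} $r_{i-1}+b(v_i)=k$. Insert a dump just after $v_i$, so that
the loads are $k-1\to k\to0$.
\item \emph{Underflow:} $r_{i-1}+b(v_i)=-1$. Insert a refill just before $v_i$, so
that the loads are $0\to k\to k-1$.
\end{itemize}
In both cases the new stop is located at $v_i$. We obtain a schedule of cost~$T$.

Put $d(x)=1$ at the overflow points, $d(x)=-1$ at the underflow points, and
$d(x)=0$ at all other locations. Then
\begin{equation}\label{eq:balance}
r_i-r_{i-1}=b(v_i)-k\,d(v_i)\qquad(1\le i\le N).
\end{equation}
Summing over $i$ gives $\sum_i d(v_i)=0$, so there are as many dumps as refills.
Hence the matching of Step~2 exists, though it may be empty. Let $M$ be its cost.

\section{Turning the Schedule into a Tour}\label{sec:assembly}

The following lemma justifies Step~3.

\begin{lemma}[Removing a pair]\label{lem:cancel}
Let $(u,P,w,Q)$ be a schedule, where $u$ is a dump, $w$ is a refill, and $P,Q$ are
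possibly empty sequences of stops. Let $Q^{\rev}$ be $Q$ in reverse order. With
suitable loads, $(P,Q^{\rev})$ is a schedule, and its cost exceeds that of
$(u,P,w,Q)$ by at most $2c(u,w)$.
\end{lemma}

\begin{proof}
Since all loads lie in $[0,k]$, the load goes from $k$ to $0$ at $u$ and from $0$
to $k$ at~$w$. Thus $P$ begins and ends with load $0$, while $Q$ begins and ends
with load~$k$. Reverse $Q$ and replace each of its loads $q$ by $k-q$. A stop that
changed the load from $q$ to $q'$ now changes it from $k-q'$ to $k-q$, which is
the same change. This holds for service points and auxiliary stops alike. The new
loads lie in $[0,k]$, and $Q^{\rev}$ begins and ends with load~$0$. Therefore
$(P,Q^{\rev})$ is a schedule.

For the cost, consider the closed walk
\[
\underbrace{u,\;P,\;w},\;\underbrace{u,\;Q^{\rev},\;w},\;u.
\]
The two marked parts together cost as much as the old schedule, and the two other
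moves cost $c(u,w)$ each. Skipping the stops $u$ and $w$ yields $(P,Q^{\rev})$
and, by the triangle inequality, adds no cost.
\end{proof}

\begin{lemma}[Feasibility and cost of the tour]\label{lem:tour}
The algorithm produces a feasible nonpreemptive tour of cost $W\le T+2M$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cancel} applies to any dump and any refill of a schedule, and it
preserves the type and location of every other stop. We can therefore apply it to
all matched pairs, in any order. The result is a schedule of cost at most $T+2M$
that contains only service points. Subtract the smallest load from all loads, and
start where the load is now zero. The vehicle starts and ends empty, its load
stays in $[0,k]$, and it never stores an item.
\end{proof}

\section{Analysis}\label{sec:analysis}

We bound $M$ by constructing a flow on the complete graph on finitely many
locations. Sending a real amount $a$ from $x$ to $y$ costs $|a|\,c(x,y)$, where a
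negative amount means sending $|a|$ from $y$ to~$x$.

We use two standard facts~\cite[Chapters 3 and 9]{AMO93}. A feasible uncapacitated
minimum-cost flow problem with nonnegative costs and integer supplies and demands
has an integer optimal solution. An integer flow decomposes into unit flows on
cycles and on paths from supply vertices to demand vertices. When the net outflow
at each location $x$ is $d(x)$, these paths pair the overflow points with the
underflow points, and each path is at least as long as the distance between its
ends. Consequently,
\begin{equation}\label{eq:flow}
\text{every flow with net outflow $d$, fractional or not, costs at least $M$.}
\end{equation}

\begin{lemma}[Matching cost bound]\label{lem:matching}
Let $\mu=(k-1)/2$. For every offset and every preemptive tour of cost $C$,
\[
M\le\frac C2+\frac1k\sum_{i=1}^N|r_i-\mu|\,c(v_i,v_{i+1}).
\]
\end{lemma}

\begin{proof}
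Along each move of the preemptive tour, send $q/k$, where $q$ is the load during
that move. Over the whole tour, the number of items loaded at a location $x$ minus
the number unloaded there is $b(x)$. So this flow has net outflow $b(x)/k$ at~$x$.
Next, send $-r_i/k$ from $v_i$ to $v_{i+1}$ for each~$i$. By~\eqref{eq:balance},
this adds $(r_{i-1}-r_i)/k=d(v_i)-b(v_i)/k$ to the net outflow at~$v_i$. The
combined flow therefore has net outflow~$d$.

Sending a constant amount around a closed walk changes no net outflow. Hence the
net outflow is still $d$ if we instead send
\begin{equation}\label{eq:amounts}
\frac{q-k/2}{k}\ \text{ along each move with load $q$},
\qquad
\frac{\mu-r_i}{k}\ \text{ from $v_i$ to $v_{i+1}$}.
\end{equation}
Since $0\le q\le k$, the first part costs at most $C/2$. The lemma now follows
from~\eqref{eq:flow}.
\end{proof}

\begin{theorem}[Approximation guarantee]\label{thm:main}
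For every capacity $k\ge1$ and every offset, the algorithm finds in polynomial
time a nonpreemptive tour of cost at most $4-\frac{3}{2k}<4$ times the preemptive
optimum. The cheapest of the tours for the $k$ offsets costs at most $13/4$ times
the preemptive optimum.
\end{theorem}

\begin{proof}
Consider any preemptive tour, of cost~$C$. It visits all of $V$, so $T\le3C/2$.
Since $|r_i-\mu|\le(k-1)/2$, Lemmas~\ref{lem:tour} and~\ref{lem:matching} give
\[
W\le T+2M\le\Bigl(2-\frac1k\Bigr)T+C\le\Bigl(4-\frac3{2k}\Bigr)C.
\]

As $s$ runs through the offsets, each $r_i$ takes every value in
$\{0,\ldots,k-1\}$ once. The average of $|r_i-\mu|$ is thus
\[
\frac1k\sum_{j=0}^{k-1}|j-\mu|=\frac{\lfloor k^2/4\rfloor}{k}\le\frac k4.
\]
By Lemma~\ref{lem:matching}, some offset has $M\le C/2+T/4$, and for this offset
\[
W\le\frac32T+C\le\frac{13}4C.
\]

For the running time, suppose that offset $s$ creates $m_s$ dumps. Step~1 takes
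$O(N)$ time, Step~2 takes $O(m_s^3)$ time by the Hungarian method~\cite{AMO93},
and each of the $m_s$ reversals takes $O(N)$ time. Each positive point overflows
for exactly one offset, so $\sum_s m_s=N/2$. The total time is therefore $O(N^3)$,
even when all offsets are tried.
\end{proof}

\paragraph{The Preemption Gap.}
If the reference tour is taken from the preemptive tour itself, the two parts of
the flow~\eqref{eq:amounts} can be sent along the same walk, where they partly
cancel.

\begin{theorem}[Twofold conversion guarantee]\label{thm:gap}
Any given preemptive tour of cost $C$ can be converted in polynomial time into a
nonpreemptive tour of cost at most $2C$. In particular, the nonpreemptive optimum
is at most twice the preemptive optimum.
\end{theorem}

\begin{proof}
Let $v_1,\ldots,v_N$ be the service points in order of first visit. Run Steps~1--3
for every offset with this reference tour, whose cost is $T\le C$. The first
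visits cut the given closed walk into $N$ subwalks, the $i$th leading from $v_i$
to $v_{i+1}$. In~\eqref{eq:amounts}, send the amount $(\mu-r_i)/k$ along the $i$th
subwalk instead of directly. The net outflow remains $d$, and a move of this
subwalk with load $q$ now carries the total amount $(q-r_i-\frac12)/k$. Averaged
over the offsets, the absolute value of this amount is
\[
\frac1{k^2}\sum_{j=0}^{k-1}\Bigl|q-j-\frac12\Bigr|
=\frac{q^2+(k-q)^2}{2k^2}\le\frac12.
\]
By~\eqref{eq:flow}, some offset has $M\le C/2$, and Lemma~\ref{lem:tour} then gives
$W\le T+2M\le2C$.
\end{proof}

\section{Conclusions}

The $4$-approximation guarantee of He and Zhang~\cite{HZ26} follows from one
matching, one reversal per matched pair, and one flow. Trying all offsets gives
the factor $13/4$ and a preemption gap of at most~$2$. We do not know whether
either bound is tight. The proof of Theorem~\ref{thm:gap} suggests looking for a
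reference tour that takes the supplies into account as well as the distances.

\end{document}
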